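\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Setup}[Definition]{Setup}
\newtheorem{Questions}[Definition]{Questions}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Remarks}[Definition]{Remarks}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
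\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Lieg}{\mathfrak{g}}
\newcommand{\wild}{\mathrm{w}}

\title[Cohen--Macaulay invariants of finite group schemes]{Cohen--Macaulay invariant rings of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite group scheme is linearly reductive if and only if all rings of vector invariants of any one faithful representation are Cohen--Macaulay. This rests on a purity theorem: if a quotient is Cohen--Macaulay, then the locus of wild stabilisers has bounded codimension. The bound depends only on the characteristic, the height, and the number of components of the group scheme, and the underlying depth estimate is sharp. We also show that the analogue of Kemper's three copies conjecture for generically free representations fails in every positive characteristic, with three replaced by any number, but that it holds for group schemes without characters. As an application, we treat restricted Lie algebras and Frobenius kernels.
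\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Modular invariant rings}
By a theorem of Hochster and Eagon \cite{HE}, the invariant ring $k[V]^\Gamma$ of a finite group $\Gamma$ is Cohen--Macaulay if the order of $\Gamma$ is invertible in the field $k$. We refer to \cite{DK} for background. If the characteristic $p$ of $k$ divides $|\Gamma|$ and $V$ is faithful, then there are several results in the opposite direction:
\begin{enumerate}
\item Ellingsrud and Skjelbred \cite{ES} computed the depth of $k[V]^\Gamma$ for cyclic $p$-groups.
\item Campbell, Geramita, Hughes, Shank, and Wehlau \cite{CGHSW} showed that the ring of \emph{vector invariants} $k[V^m]^\Gamma$ of a $p$-group is not Cohen--Macaulay for $m\geq3$. Here, $V^m$ is the direct sum of $m$ copies of $V$.
\item Kemper \cite{Kemper} showed, for arbitrary $\Gamma$, that $k[V^m]^\Gamma$ is not Cohen--Macaulay for large $m$. See also the work of Lorenz and Pathak \cite{LP}.
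\end{enumerate}
The assertion that $m\geq3$ suffices in (3) is known as Kemper's \emph{three copies conjecture}, see \cite{Lorenz}.

\subsection{Finite group schemes}
We allow the group to be non-reduced and the action to be non-linear.

\begin{Setup}\label{setup}
The field $k$ is algebraically closed of characteristic $p>0$, and $G$ is a finite group scheme over $k$. It acts on $X=\Spec S$, where $S$ is a Cohen--Macaulay domain of finite type over $k$. We write
$$
 R\,:=\,S^G \qquad\text{and}\qquad \pi\,:\,X\,\to\,\Spec R.
$$
\end{Setup}

\begin{Definition}
A closed point $x\in X$ is \emph{tame} if its stabiliser $G_x$ is linearly reductive, and \emph{wild} otherwise. The wild points are the closed points of a closed subset $X^\wild$, the \emph{wild locus}. We denote its codimension by $c(X)$.
\end{Definition}

If $G$ is linearly reductive, then $R$ is a direct summand of $S$ and the theorem of Hochster and Eagon still applies. Some non-reduced group schemes are known to behave differently. For example, Aramova and Avramov \cite{AA} studied the depth of quotients by a single vector field. We address the following questions for all finite group schemes.

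\begin{Questions}\label{questions}
Suppose that $G$ is not linearly reductive.
\begin{enumerate}
\item How small can the wild locus be if $R$ is Cohen--Macaulay?
\item Does Kemper's theorem on vector invariants hold for $G$?
\item Do three copies suffice?
\end{enumerate}
\end{Questions}

These are the direct extensions of the classical questions for finite groups. We know of no earlier treatment for general $G$.

\subsection{Purity of the wild locus}
The answer to the first question involves the following number.

\begin{Definition}
Let $h$ be the least positive integer such that the identity component $G^\circ$ has height at most $h$, that is, its $h$-th Frobenius morphism is trivial. We set
$$
 b(G)\,:=\,2\,p^{h-1}\,|G(k)|.
$$
\end{Definition}

In Section \ref{sec: purity}, we prove the following result.

\begin{Theorem}\label{thm: purity}
In Setup \ref{setup}, let $Z$ be an irreducible component of $X^\wild$ and let $\pp\subset R$ be the generic point of $\pi(Z)$. Then,
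$$
 \depth R_\pp\,\leq\, b(G)+1.
$$
In particular, if $R$ is Cohen--Macaulay, or merely satisfies Serre's condition $(\mathrm{S}_{b(G)+2})$, then every component of $X^\wild$ has codimension at most $b(G)+1$.
\end{Theorem}

For connected $G$, the bound depends only on $p$ and $h$. In height one, it is equal to $3$ for all $p$.

The passage from group cohomology to depth is due to Ellingsrud and Skjelbred \cite{ES}, and we use it as in \cite{Kemper, LP}. The necessary cohomology classes are built from the universal classes of Friedlander and Suslin \cite{FS}.

\subsection{Vector invariants}
The second question has a positive answer. For a graded ring $R$, we write $\cmd R:=\dim R-\depth R$ for its Cohen--Macaulay defect.

\begin{Theorem}\label{thm: vector}
Let $V$ be a faithful representation of $G$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ is linearly reductive.
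\item $k[V^m]^G$ is Cohen--Macaulay for all $m$.
\item $k[V^m]^G$ is Cohen--Macaulay for some $m>b(G)+\dim V$.
\end{enumerate}
If they fail, then $\cmd k[V^m]^G\geq m-b(G)-\dim V$. If $V$ contains a tame vector, then $\dim V$ can be replaced by $1$ in this inequality and in (3).
\end{Theorem}

For reduced $G$, the equivalence of (1) and (2) is Kemper's theorem \cite{Kemper}. Every generically free representation contains a tame vector. A faithful representation of a finite group is generically free, but this fails for group schemes.

\subsection{The three copies problem}
The answer to the third question depends on the characters of $G$. Let $\delta$ be the modular character of $G$, whose definition we recall in Section \ref{sec: three}. There, we prove the following.

\begin{Theorem}\label{thm: three}
Suppose that $G$ is not linearly reductive and that the representation $V$ contains a tame vector. If $(\det V)^{\otimes a}\cong\delta$ for some $a\geq2$, then
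$$
 \cmd k[V^m]^G\,\geq\, m-a \qquad\text{for all } m>a.
$$
In particular, if $G$ has no non-trivial characters, then $k[V^m]^G$ is not Cohen--Macaulay for $m\geq3$.
\end{Theorem}

This extends the theorem of \cite{CGHSW} on $p$-groups. Without a condition on characters, no fixed number of copies suffices, even if $p$ and $\dim V$ are fixed.

\begin{Theorem}\label{thm: example}
Let $n$ be a positive multiple of $p$ and let $G=\balpha_p\rtimes\bmu_n$, so that $b(G)=2n/p$. There exists a generically free representation $V$ of dimension $p$ such that, for all $m\geq1$,
$$
 \depth k[V^m]^G\,=\,\min\{\,mp,\ m+b(G)+1\,\}.
$$
Thus, $k[V^m]^G$ is Cohen--Macaulay if and only if $m(p-1)\leq b(G)+1$. For large $m$, equality holds in Theorem \ref{thm: purity}.
\end{Theorem}

For $p=2$, this also shows that the numbers of copies in Theorem \ref{thm: three} and in the last sentence of Theorem \ref{thm: vector} are optimal. For odd $p$, a factor of about $p-1$ remains between Theorems \ref{thm: vector} and \ref{thm: example}. We do not prove the three copies conjecture for all ordinary finite groups: for these, Theorem \ref{thm: three} gives it when $\det V$ has order at most two.

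\subsection{Examples}
Besides the proof of Theorem \ref{thm: example}, Section \ref{sec: examples} contains two applications:
\begin{enumerate}
\item If the ring of constants of a restricted Lie algebra is Cohen--Macaulay, then every component of the locus with non-toral stabiliser has codimension at most $3$.
\item The invariants of $m$ matrices of size $n$ under any Frobenius kernel of $\GL_n$ are not Cohen--Macaulay if $m,n\geq2$ and $(m,n)\neq(2,2)$.
\end{enumerate}

\section{Cohomology and depth}\label{sec: depth}

Throughout this section, we work in Setup \ref{setup}. We show that the higher cohomology of $G$ with values in $S$ lives on the wild locus. We then recall how this cohomology controls the depth of $R$.

\subsection{The wild locus}
We use the following standard facts, see \cite{DG, Jantzen}.

The ring $R$ is of finite type over $k$, the morphism $\pi$ is finite, and its fibres on closed points are the orbits of $\Gamma:=G(k)$. We have $G=G^\circ\rtimes\Gamma$.

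Representations of $G$ are left modules over $kG$, the Hopf algebra dual to the coordinate ring of $G$. This is a Frobenius algebra, so its injective and projective modules coincide. It acts $R$-linearly on $S$.

By \cite[IV, \S3, 3.6 and 3.7]{DG}, a finite group scheme over an algebraically closed field is linearly reductive if and only if it contains neither $\balpha_p$ nor $\ZZ/p\ZZ$. In particular, for representations $U$ and $U'$, we have $(U\oplus U')^\wild\subseteq U^\wild\times U'^\wild$ and hence
\begin{equation}\label{eq: sum}
 c(U\oplus U')\,\geq\, c(U)+c(U').
\end{equation}

\begin{Lemma}\label{lem: tame}
The wild locus is closed and $\Gamma$-stable. If $f\in R$ vanishes on $X^\wild$, then $S_f$ is a projective $kG$-module.
\end{Lemma}

\begin{proof}
The subgroup schemes $\balpha_p\subseteq G$ correspond to the lines $k\xi\subseteq\Lie G$ with $\xi^{[p]}=0$. These lines form a closed subset $Y\subseteq\PP(\Lie G)$. Such a subgroup scheme fixes $x$ if and only if the vector field defined by $\xi$ vanishes at $x$, which is a closed condition on $Y\times X$. Since $Y$ is proper, the points fixed by some $\balpha_p$ form a closed subset of $X$. Its union with the fixed loci of the elements of order $p$ in $\Gamma$ is $X^\wild$. Thus, $X^\wild$ is closed, and it is clearly $\Gamma$-stable.

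This description is valid over every algebraically closed extension of $k$. Hence, all geometric points of the stack $[\Spec S_f/G]$ have linearly reductive automorphism groups. By \cite[Theorem 3.2]{AOV}, this implies that taking $G$-invariants is exact on $G$-equivariant $S_f$-modules.

Let $M$ be a finite-dimensional representation and let $M^*\to I^\bullet$ be an injective resolution. Then, $S_f\otimes_kI^\bullet$ is an injective resolution of $S_f\otimes_kM^*$ and a complex of equivariant $S_f$-modules. Therefore,
$$
 \Ext^1_{kG}(M,S_f)\,=\,H^1(G,S_f\otimes_kM^*)\,=\,0.
$$
By Baer's criterion, $S_f$ is injective and hence projective.
\end{proof}

The groups $H^i(G,S)$ are computed by the Hochschild complex $C^\bullet$. Its differentials are $R$-linear, its terms are finite direct sums of copies of $S$, and $C^0=S$. Thus, they are finite $R$-modules and their formation commutes with localisation in $R$. The lemma gives
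\begin{equation}\label{eq: support}
 \Supp H^i(G,S)\,\subseteq\,\pi(X^\wild)\qquad\text{for } i>0.
\end{equation}

\subsection{Local cohomology}
For finite groups, the arguments of this subsection go back to \cite{ES}, see also \cite{Kemper, LP}.

Let $P\subseteq R$ be a $k$-subalgebra over which $R$ is finite and let $\qq\subset P$ be a prime of height $c$. We write $H^i_\qq(-)$ for the local cohomology of the localisation at $\qq$ of a module or complex. Let $D:=\tau_{\geq1}C^\bullet$ be the canonical truncation. If $H^i(G,S)_\qq=0$ for $0<i<r$, where $r\geq1$, then
\begin{equation}\label{eq: lowest}
 H^i_\qq(D)=0 \quad\text{for } i<r \qquad\text{and}\qquad H^r_\qq(D)=H^0_\qq\bigl(H^r(G,S)\bigr).
\end{equation}

\begin{Lemma}\label{lem: local}
For $i<c$, we have $H^i_\qq(R)\cong H^{i-1}_\qq(D)$. Moreover, there is an exact sequence
$$
 0\,\to\, H^{c-1}_\qq(D)\,\to\, H^c_\qq(R)\,\to\, H^c_\qq(S).
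$$
\end{Lemma}

\begin{proof}
All primes of $S$ over $\qq$ have height $c$, so $H^i_\qq(S)=0$ for $i\neq c$. It follows that $H^i_\qq(C^\bullet)=0$ for $i<c$ and that $H^c_\qq(C^\bullet)$ is the kernel of $H^c_\qq(C^0)\to H^c_\qq(C^1)$. Both assertions now follow from the distinguished triangle $R\to C^\bullet\to D$.
\end{proof}

\begin{Proposition}\label{prop: depth}
Let $\pp\subset R$ be a prime of height $c$. Suppose that $r$ is the least positive integer with $H^r(G,S)_\pp\neq0$ and that this module has finite length. Then,
$$
 \depth R_\pp\,=\,\min\{c,\,r+1\}.
$$
\end{Proposition}

\begin{proof}
By \eqref{eq: lowest}, the first non-zero group $H^i_\pp(D)$ occurs for $i=r$. Apply Lemma \ref{lem: local} with $P=R$.
\end{proof}

\begin{Corollary}\label{cor: defect}
Let $V$ be a representation of $G$ and let $R=k[V]^G$. If $H^r(G,k[V])\neq0$ for some $r>0$, then there is a prime $\pp\subset R$ of height at least $c(V)$ with $\depth R_\pp\leq r+1$. Moreover,
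$$
 \cmd R\,\geq\, c(V)-r-1.
$$
\end{Corollary}

\begin{proof}
We may assume that $r$ is minimal. Let $\pp$ be a minimal prime of the support of $H^r(G,k[V])$. Its height is at least $c(V)$ by \eqref{eq: support}, and $\depth R_\pp\leq r+1$ by Proposition \ref{prop: depth}. Since $\pp$ is homogeneous, the last assertion follows from the inequality $\depth R\leq\depth R_\pp+\dim R/\pp$.
\end{proof}

\section{Purity and vector invariants}\label{sec: purity}

In this section, we show that every wild point is detected by a cohomology class of degree at most $b(G)$. Theorems \ref{thm: purity} and \ref{thm: vector} follow from this.

\subsection{Detecting classes}
We need the following result of Friedlander and Suslin \cite[Theorems 1.2 and 1.5]{FS}. We denote the $h$-th Frobenius twist of the adjoint representation of $\GL_n$ by $\mathfrak{gl}_n^{(h)}$. Infinitesimal subgroup schemes of height at most $h$ act trivially on it.

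\begin{Theorem}[Friedlander--Suslin]\label{thm: FS}
For $n\geq2$ and $h\geq1$, there exist classes
$$
 e_i^{(h-i)}\,\in\, H^{2p^{i-1}}\bigl(\GL_n,\,\mathfrak{gl}_n^{(h)}\bigr),\qquad 1\leq i\leq h,
$$
with the following property. If $K\subset\GL_n$ is infinitesimal of height at most $h$, then $H^*(K,k)$ is a finite module over the subalgebra generated by the images of the maps
$$
 \bigl(\mathfrak{gl}_n^{(h)}\bigr)^*\,\to\, H^{2p^{i-1}}(K,k),\qquad 1\leq i\leq h,
$$
that are defined by the restrictions of these classes.
\end{Theorem}

We also recall that $H^i(\balpha_p,k)$ is one-dimensional for all $i\geq0$ and that the even part of $H^*(\balpha_p,k)$ is a polynomial ring in one variable.

\begin{Proposition}\label{prop: detect}
Let $K\subseteq G$ be isomorphic to $\balpha_p$ or $\ZZ/p\ZZ$. Then, the restriction map $H^r(G,k)\to H^r(K,k)$ is non-zero for some $r$ with $0<r\leq b(G)$.
\end{Proposition}

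\begin{proof}
First, let $K\cong\ZZ/p\ZZ$, so that $K\subseteq\Gamma$. We use Chern classes, following Venkov \cite{Venkov}. The restriction to $K$ of the complex regular representation of $\Gamma$ has total Chern class
$$
 \prod_{j\in\FF_p}(1+jy)^{|\Gamma|/p}\,=\,(1-y^{p-1})^{|\Gamma|/p}\,\in\, H^*(K,\FF_p),
$$
where $y$ generates $H^2(K,\FF_p)$. Thus, a class on $\Gamma$ of degree $2(p-1)|\Gamma|/p\leq b(G)$ restricts non-trivially to $K$. We pull it back along $G\to\Gamma$.

Now, let $K\cong\balpha_p$. Embed $G^\circ$ into some $\GL_n$ with $n\geq2$. Since $H^*(K,k)$ is infinite-dimensional, one of the maps in Theorem \ref{thm: FS} is non-zero. This map factors through the cohomology of $G^\circ$. Hence, there is an even integer $d$ with $0<d\leq2p^{h-1}$ such that
$$
 H^d(G^\circ,k)\,\to\, H^d(K,k)
$$
is non-zero. The same then holds for the finitely many $\Gamma$-conjugates of $K$. As $k$ is infinite, we can choose $u\in H^d(G^\circ,k)$ that restricts non-trivially to all of them.

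We pass from $G^\circ$ to $G$ by the norm construction of Evens \cite{Evens}. Represent $u$ by a chain map $\varphi:Q\to k[d]$, where $Q$ is a projective resolution of the trivial $G^\circ$-module. The wreath product $(G^\circ)^\Gamma\rtimes\Gamma$ acts on the complex $Q^{\otimes\Gamma}$, with $\Gamma$ permuting the factors according to the sign rule. The augmentation $Q^{\otimes\Gamma}\to k$ is an equivariant quasi-isomorphism. The map
$$
 \varphi^{\otimes\Gamma}\,:\,Q^{\otimes\Gamma}\,\to\, k[d\,|\Gamma|]
$$
is equivariant because $d$ is even. We obtain a class of degree $d\,|\Gamma|\leq b(G)$ on the wreath product, whose restriction to $(G^\circ)^\Gamma$ is the external product $u\times\dots\times u$.

Pull this class back along the homomorphism
$$
 G=G^\circ\rtimes\Gamma\,\to\,(G^\circ)^\Gamma\rtimes\Gamma,\qquad (z,\gamma)\,\mapsto\,\bigl((g^{-1}zg)_{g\in\Gamma},\,\gamma\bigr).
$$
The result restricts on $G^\circ$ to the cup product of the $\Gamma$-conjugates of $u$. Its restriction to $K$ is therefore a product of non-zero classes of even degree, which is non-zero.
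\end{proof}

\begin{Corollary}\label{cor: support}
In Setup \ref{setup}, we have
$$
 \pi(X^\wild)\,=\,\bigcup_{r=1}^{b(G)}\Supp H^r(G,S).
$$
\end{Corollary}

\begin{proof}
Both sides are closed. By \eqref{eq: support}, it suffices to show that $\pi(x)$ lies in the right hand side for every wild closed point $x$. Choose $K\subseteq G_x$ isomorphic to $\balpha_p$ or $\ZZ/p\ZZ$, and choose $u\in H^r(G,k)$ with $0<r\leq b(G)$ and $u|_K\neq0$. Let $u_S$ be the image of $u$ in $H^r(G,S)$.

Evaluation at $x$ is a $K$-equivariant map $S\to k$. For $f\in R$, the composition
$$
 H^r(G,S)\,\to\, H^r(K,S)\,\to\, H^r(K,k)
$$
sends $fu_S$ to $f(x)\cdot u|_K$. Hence, every element of the annihilator of $u_S$ vanishes at $x$.
\end{proof}

\subsection{The depth estimates}

\begin{proof}[Proof of Theorem \ref{thm: purity}]
Since $X^\wild$ is $\Gamma$-stable and the fibres of $\pi$ are $\Gamma$-orbits, $\pi(Z)$ is an irreducible component of $\pi(X^\wild)$. By \eqref{eq: support}, the modules $H^r(G,S)_\pp$ with $r>0$ have finite length. By Corollary \ref{cor: support}, one of them with $r\leq b(G)$ is non-zero. Proposition \ref{prop: depth} gives $\depth R_\pp\leq b(G)+1$.

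If $R$ satisfies $(\mathrm{S}_{b(G)+2})$, then this forces the height of $\pp$ to be at most $b(G)+1$. That height is the codimension of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vector}]
$(1)\Rightarrow(2)$: The invariant ring is a direct summand of the module-finite extension $k[V^m]$, and so it is Cohen--Macaulay \cite{HE}.

$(2)\Rightarrow(3)$: This is clear.

$(3)\Rightarrow(1)$: Suppose that $G$ is not linearly reductive. It suffices to prove the stated bounds for the defect. By Proposition \ref{prop: detect}, we have $H^r(G,k)\neq0$ for some $0<r\leq b(G)$. Since $k$ is a direct summand of the $G$-module $k[V^m]$, Corollary \ref{cor: defect} gives
$$
 \cmd k[V^m]^G\,\geq\, c(V^m)-b(G)-1.
$$
An $m$-tuple that spans $V$ has trivial stabiliser. For $m\geq\dim V$, the remaining tuples form a subvariety of codimension $m-\dim V+1$. Thus, $c(V^m)\geq m-\dim V+1$ for all $m$. If $V$ contains a tame vector, then $c(V)\geq1$ and \eqref{eq: sum} gives $c(V^m)\geq m$.
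\end{proof}

\begin{Remark}
Theorem \ref{thm: purity} is local on the quotient. It therefore applies to every action on a quasi-projective Cohen--Macaulay variety, since such a variety is covered by $G$-stable affine open subsets.
\end{Remark}

\section{The three copies problem}\label{sec: three}

The classes of the previous section come from $H^*(G,k)$. In this section, we use duality to find classes in $H^*(G,k[U])$ whose degree is bounded in terms of the representation $U$ instead. This leads to Theorem \ref{thm: three}.

\subsection{Integrals}
There is a non-zero element $\Lambda\in kG$, unique up to scalars, with $\eta\Lambda=\varepsilon(\eta)\Lambda$ for all $\eta\in kG$, where $\varepsilon$ is the counit. The \emph{modular character} $\delta:kG\to k$ is defined by
$$
 \Lambda\eta\,=\,\delta(\eta)\Lambda,
$$
see \cite[Sections 2.1 and 2.2]{Montgomery}. It is an algebra homomorphism, and we regard it as a one-dimensional representation of $G$. If $G$ is reduced, then $\Lambda$ is the sum of the group elements and $\delta$ is trivial.

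In Setup \ref{setup}, we consider the $R$-linear map and the $R$-modules
$$
 N\,:\,S\to R,\quad s\mapsto\Lambda s,\qquad\ideala\,:=\,N(S)\subseteq R,\qquad J\,:=\,\ker(\delta)\,S\subseteq S.
$$
By the definition of $\delta$, we have $J\subseteq\ker N$.

\begin{Lemma}\label{lem: norm}
The zero locus of the ideal $\ideala$ is $\pi(X^\wild)$. If $X^\wild\neq X$, then $(\ker N)/J$ is a torsion $R$-module.
\end{Lemma}

\begin{proof}
For a projective $kG$-module $M$, multiplication by $\Lambda$ induces an isomorphism $M/\ker(\delta)M\to M^G$. Indeed, it suffices to check this for $M=kG$, where both sides are one-dimensional and $1$ maps to $\Lambda$. By Lemma \ref{lem: tame}, the map $N$ therefore induces an isomorphism $S_f/J_f\to R_f$ whenever $f\in R$ vanishes on $X^\wild$. This proves the second assertion and shows that the zero locus of $\ideala$ is contained in $\pi(X^\wild)$.

Conversely, let $x$ be a wild closed point and let $K\subseteq G_x$ be isomorphic to $\balpha_p$ or $\ZZ/p\ZZ$. In both cases, $kK=k[t]/(t^p)$ with $\varepsilon(t)=0$. The algebra $kG$ is a free left $kK$-module \cite[Theorem 3.1.5]{Montgomery} and $t\Lambda=0$. Hence, $\Lambda\in t^{p-1}kG$. Since $K$ fixes $x$, every element of $tS$ vanishes at $x$, and so does every element of $\ideala$.
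\end{proof}

\subsection{A non-vanishing theorem}
The proof of the next result compares the ideal $\ideala$ with the canonical module of $R$. For finite groups, a comparison of this kind underlies Broer's work on the direct summand property \cite{Broer}.

\begin{Proposition}\label{prop: duality}
Suppose that $G$ is not linearly reductive. Let $U$ be a representation with $\det U\cong\delta$ and $c:=c(U)\geq2$. Then, $H^r(G,k[U])\neq0$ for some $r$ with $0<r<c$.
\end{Proposition}

\begin{proof}
Put $S=k[U]$ and $d=\dim U$. The origin is wild, so $c$ is finite. Let $P\subseteq R$ be generated by a homogeneous system of parameters $f_1,\dots,f_d$ and set
$$
 \omega\,:=\,\Hom_P(R,P).
$$
This is a non-zero torsion-free $R$-module.

\emph{Step 1: a map $\ideala\to\omega$.}
The $P$-module $S$ is free, and $\Hom_P(S,P)$ is a free graded $S$-module of rank one. Let $\tau$ be a homogeneous generator. It spans the graded piece that contains it, so there is a character $\chi$ with
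$$
 \tau(\eta s)\,=\,\chi(\eta)\,\tau(s)\qquad\text{for all }\eta\in kG,\ s\in S.
$$
Let $\overline{S}:=S/(f_1,\dots,f_d)$. The reduction of $\tau$ generates $\Hom_k(\overline{S},k)$ and is therefore non-zero on the socle of $\overline{S}$. Thus, $G$ acts on this socle through $\chi$.

We compute the representation $\Tor^S_d(\overline{S},k)$ in two ways. The Koszul complex of the invariants $f_i$ shows that it is trivial. The Koszul complex of the variables shows that it is $\chi\otimes\det U^*$. Hence, $\chi=\det U=\delta$.

Define an $R$-linear map
$$
 \rho\,:\,S\,\to\,\omega,\qquad\rho(s)(f)\,:=\,\tau(sf).
$$
Since $\chi=\delta$, it vanishes on $J$. By Lemma \ref{lem: norm} and since $\omega$ is torsion-free, it vanishes on $\ker N$. So, $\rho$ induces a map $\overline{\rho}:\ideala\to\omega$.

\emph{Step 2: localisation.}
Assume that $H^r(G,S)=0$ for $0<r<c$. The image of $U^\wild$ in $\Spec P$ is closed of codimension $c$. Let $\qq$ be a generic point of this image that has height $c$.

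By \eqref{eq: lowest} and Lemma \ref{lem: local}, the map $H^c_\qq(R)\to H^c_\qq(S)$ is injective. By local duality over the regular local ring $P_\qq$, the restriction map $\Hom_P(S,P)_\qq\to\omega_\qq$ is surjective. As $\tau$ generates $\Hom_P(S,P)$, this means that $\overline{\rho}:\ideala_\qq\to\omega_\qq$ is surjective. A surjection from an ideal of a domain onto a non-zero torsion-free module is bijective. Thus,
$$
 \ideala_\qq\,\cong\,\omega_\qq.
$$

The module $\omega_\qq$ is the dual of a finite $P_\qq$-module and $c\geq2$, so it has depth at least $2$. Hence, $H^1_\qq(\ideala)=0$. On the other hand, Lemma \ref{lem: norm} shows that $R_\qq/\ideala_\qq$ is non-zero and of finite length. Since $H^0_\qq(R)=0$, it embeds into $H^1_\qq(\ideala)$, which is a contradiction.
\end{proof}

\begin{Corollary}\label{cor: two}
In the situation of Proposition \ref{prop: duality}, let $U'$ be any representation of $G$. Then,
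$$
 \cmd k[U\oplus U']^G\,\geq\, c(U').
$$
\end{Corollary}

\begin{proof}
The $G$-module $k[U]$ is a direct summand of $k[U\oplus U']$. Hence, $H^r(G,k[U\oplus U'])\neq0$ for some $0<r<c(U)$. Apply Corollary \ref{cor: defect} and \eqref{eq: sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: three}]
Take $U=V^a$ and $U'=V^{m-a}$. By \eqref{eq: sum}, we have $c(U)\geq a\geq2$ and $c(U')\geq m-a$, so Corollary \ref{cor: two} gives the inequality. If $G$ has no non-trivial characters, then we may take $a=2$.
\end{proof}

\begin{Remarks}\leavevmode
\begin{enumerate}
\item Three copies suffice for every non-trivial finite unipotent group scheme acting generically freely, since such a group scheme has no non-trivial characters.
\item In Theorem \ref{thm: three}, it is not enough to assume that $V$ is faithful. Let $G$ be the first Frobenius kernel of $\SL_n$ with $n\geq4$ and let $V=k^n$. Since $\mathfrak{sl}_n$ is perfect, $G$ has no non-trivial characters. For $m<n$, the vector fields from $\mathfrak{sl}_n$ span the tangent space of $V^m$ at a general point. Thus, $k[V^m]^G$ is the polynomial ring of $p$-th powers.
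\end{enumerate}
\end{Remarks}

\section{Examples}\label{sec: examples}

We first compute the depth for a family of group schemes that shows the sharpness of our bounds. We then turn to restricted Lie algebras and Frobenius kernels.

\subsection{\texorpdfstring{The group schemes $\balpha_p\rtimes\bmu_n$}{Semidirect products}}
Let $n$ be a positive multiple of $p$ and let $G=\balpha_p\rtimes\bmu_n$, where $\bmu_n$ acts on $\balpha_p$ by multiplication. If $n=p^h\gamma$ with $p\nmid\gamma$, then $G^\circ$ has height $h$ and $|G(k)|=\gamma$. Hence,
$$
 b\,:=\,b(G)\,=\,2n/p.
$$
A representation of $G$ is a vector space graded by \emph{weights} in $\ZZ/n\ZZ$, together with an operator $\partial$ of weight $1$ such that $\partial^p=0$. We write $k_w$ for the one-dimensional representation of weight $w$.

Let $V$ be the representation with coordinate ring $k[x_0,\dots,x_{p-1}]$, where $x_j$ has weight $j$ and $\partial$ is the derivation
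$$
 \partial x_j\,=\,x_{j+1}\quad(0\leq j<p-1),\qquad\partial x_{p-1}\,=\,0.
$$
At the point $(0,1,0,\dots,0)$, the vector fields $\partial$ and $\sum_jjx_j\,\partial/\partial x_j$ are linearly independent, and no non-trivial element of $G(k)$ fixes this point. Thus, $V$ is generically free.

Let $V'\subset V$ be the subrepresentation $\{x_{p-1}=0\}$. For $m\geq1$ and $0\leq l\leq\min\{m,p-2\}$, we set
$$
 U\,:=\,V^{m-l}\oplus(V')^l.
$$
The group scheme $G$ contains a unique $\balpha_p$ and no $\ZZ/p\ZZ$. So, $U^\wild$ is the $m$-dimensional subspace fixed by $\balpha_p$ and
$$
 c(U)\,=\,m(p-1)-l.
$$
Let $T\subseteq k[U]^G$ be the polynomial ring generated by the $m$ copies of $x_0^p$.

\begin{Lemma}\label{lem: cohomology}
For $i>0$, the $T$-module $H^i(G,k[U])$ is free of rank one if $b$ divides $i$, and it is zero otherwise.
\end{Lemma}

\begin{proof}
In this proof, a representation is called \emph{$\partial$-free} if it is free over $k[\partial]/(\partial^p)$. Direct summands of a $\partial$-free representation are $\partial$-free, and so is its tensor product with any representation.

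We first decompose $A:=k[V]$, adapting an argument of Almkvist and Fossum \cite{AF} for $\ZZ/p\ZZ$. The space $A_1$ of linear forms is $\partial$-free. For $0<i<p$, so is $\bigwedge^iA_1$, being a summand of $A_1^{\otimes i}$. For $d>0$, the Koszul complex
$$
 0\to A_{d-p}\otimes{\textstyle\bigwedge^p}A_1\to A_{d-p+1}\otimes{\textstyle\bigwedge^{p-1}}A_1\to\cdots\to A_{d-1}\otimes A_1\to A_d\to0
$$
is exact, and its $p-1$ inner terms are $\partial$-free. Up to free summands, every finite module over $k[\partial]/(\partial^p)$ is isomorphic to its $(p-1)$-st syzygy, because syzygies have period two, and period one if $p=2$. Hence, $A_d$ and $A_{d-p}$ are isomorphic over $k[\partial]/(\partial^p)$ up to free summands. By induction, $A_d$ is $\partial$-free if $p\nmid d$, and it is the sum of $k$ and a free module if $p\mid d$.

In the latter case, evaluation at the $G$-fixed point $(1,0,\dots,0)$ is an equivariant map $A_d\to k$, which is split by the invariant $x_0^d$. Its kernel is $\partial$-free by the Krull--Schmidt theorem. Taking tensor products, we find a $G$-equivariant decomposition $k[V^m]=T\oplus F$, where $F$ is $\partial$-free. Since $\bmu_n$ is linearly reductive, the inclusion of $T$ induces $T$-linear isomorphisms
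\begin{equation}\label{eq: weights}
 H^i(G,\,k[V^m]\otimes k_w)\,\cong\, T\otimes\bigl(H^i(\balpha_p,k)\otimes k_w\bigr)^{\bmu_n}\qquad\text{for } i>0.
\end{equation}

The generators of the minimal resolution of $k$ over $k[\partial]/(\partial^p)$ have weights $0,1,p,p+1,2p,\dots$. So, $H^{2j}(\balpha_p,k)$ has weight $-pj$ and $H^{2j+1}(\balpha_p,k)$ has weight $-pj-1$. As $p$ divides $n$, the weight of $H^i(\balpha_p,k)$ is zero in $\ZZ/n\ZZ$ if and only if $b$ divides $i$. This proves the lemma for $l=0$.

In general, the ideal of $U$ in $k[V^m]$ is generated by $l$ copies of $x_{p-1}$. The terms of its Koszul resolution are sums of representations $k[V^m]\otimes k_{s(p-1)}$ with $1\leq s\leq l\leq p-2$. The weight of $H^i(\balpha_p,k)\otimes k_{s(p-1)}$ is congruent to $-s$ or $-s-1$ modulo $p$, so it is non-zero. By \eqref{eq: weights}, these terms have no higher cohomology, and hence neither has the ideal. Thus, $H^i(G,k[U])\cong H^i(G,k[V^m])$ for $i>0$.
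\end{proof}

The case $l=0$ of the following result is Theorem \ref{thm: example}.

\begin{Proposition}\label{prop: example}
Let $R=k[U]^G$ and let $\pp$ be the generic point of $\pi(U^\wild)$. Then,
$$
 \depth R_\pp\,=\,\min\{c(U),\,b+1\}\qquad\text{and}\qquad\depth R\,=\,m+\min\{c(U),\,b+1\}.
$$
In particular, $R$ is Cohen--Macaulay if and only if $c(U)\leq b+1$.
\end{Proposition}

\begin{proof}
The first formula follows from Lemma \ref{lem: cohomology} and Proposition \ref{prop: depth}. Here, we use that the support of $H^b(G,k[U])$ has dimension $m$ and is therefore all of $\pi(U^\wild)$.

Let $\qq$ be the homogeneous maximal ideal of $R$. By Lemma \ref{lem: cohomology}, every non-zero module $H^j(G,k[U])$ with $j>0$ is Cohen--Macaulay of dimension $m$. Hence,
$$
 H^i_\qq(D)\,\cong\, H^m_\qq\bigl(H^{i-m}(D)\bigr),
$$
and the first non-zero group occurs for $i=m+b$. Lemma \ref{lem: local} now gives $\depth R=\min\{\dim U,\,m+b+1\}$.
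\end{proof}

\begin{Remarks}\leavevmode
\begin{enumerate}
\item The codimension bound of Theorem \ref{thm: purity} is attained whenever $b+1\geq(p-1)(p-2)$, for example if $p\leq3$ or $h\geq3$. Indeed, take $m=\lceil(b+1)/(p-1)\rceil$ and $l=m(p-1)-b-1$. Then, $0\leq l\leq p-2\leq m$, and $R$ is Cohen--Macaulay with $c(U)=b+1$.
\item The smallest counterexample to the three copies assertion in this family is $G=\balpha_2\rtimes\bmu_2$, which has order $4$. For arbitrary $p$, one can take the connected group scheme $\balpha_p\rtimes\bmu_{p^3}$.
\item Let $p=2$. Then, $\Lambda$ is the composition of $\partial$ with the projection onto weight zero, so $\delta\cong k_{-1}\cong\det V$. Theorem \ref{thm: three} applies with $a=n+1$ and gives $\cmd k[V^m]^G\geq m-n-1$ for $m>n+1$. By Proposition \ref{prop: example}, this is an equality.
\end{enumerate}
\end{Remarks}

\subsection{Restricted Lie algebras}
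Let $\Lieg$ be a finite-dimensional restricted Lie algebra that acts by derivations on $S$, compatibly with the $p$-map. This is the same as an action of the corresponding group scheme $G$ of height one, and $b(G)=2$. A closed point $x$ is wild if and only if its stabiliser $\Lieg_x$ is not a torus. Theorems \ref{thm: purity} and \ref{thm: vector} take the following form.

\begin{Corollary}\leavevmode
\begin{enumerate}
\item If the ring of constants $S^\Lieg$ satisfies $(\mathrm{S}_4)$, then every irreducible component of the locus where $\Lieg_x$ is not a torus has codimension at most $3$.
\item Suppose that $\Lieg$ is not a torus. Let $V$ be a restricted representation in which the stabiliser of some vector is a torus, possibly zero. Then, $k[V^m]^\Lieg$ is not Cohen--Macaulay for $m\geq4$.\qed
\end{enumerate}
\end{Corollary}

The Lie algebra of $\balpha_2\rtimes\bmu_2$ shows that neither the codimension nor the number of copies can be lowered in general.

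\subsection{Frobenius kernels}
For linear actions of Frobenius kernels of smooth groups, there is a bound that does not depend on the height.

\begin{Proposition}\label{prop: kernels}
Let $\bG$ be a smooth and connected affine group that is not a torus, let $G$ be its $e$-th Frobenius kernel with $e\geq1$, and let $V$ be a representation of $G$. Then,
$$
 \cmd k[V]^G\,\geq\, c(V)-3.
$$
If $c(V)\geq4$, then $k[V]^G$ does not satisfy $(\mathrm{S}_4)$.
\end{Proposition}

\begin{proof}
By Corollary \ref{cor: defect}, it suffices to show that $H^r(G,k)\neq0$ for $r=1$ or $r=2$.

Since $\bG$ is not a torus, it contains $\GG_a$, and so $G$ contains $\balpha_{p^e}$. The $(e-1)$-st Frobenius morphism maps $G$ to a connected group scheme $G'$ of height one, and it maps $\balpha_{p^e}$ onto a subgroup scheme $\balpha_p\subseteq G'$. By Proposition \ref{prop: detect}, there is a class on $G'$ of degree $1$ or $2$ that restricts non-trivially to this $\balpha_p$.

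On group algebras, $\balpha_{p^e}\to\balpha_p$ is the projection
$$
 k[u_0,\dots,u_{e-1}]/(u_0^p,\dots,u_{e-1}^p)\,\to\, k[u_{e-1}]/(u_{e-1}^p).
$$
It has a section as a map of augmented algebras, so $H^*(\balpha_p,k)\to H^*(\balpha_{p^e},k)$ is injective. Hence, the pullback of our class to $G$ is non-zero.
\end{proof}

Let $\GL_n$ act by simultaneous conjugation on the space $M_n^m$ of $m$-tuples of $n\times n$ matrices. The ring of $\GL_n$-invariants is Cohen--Macaulay in every characteristic by a theorem of Hashimoto \cite{Hashimoto}. The Frobenius kernels behave differently.

\begin{Corollary}
Let $G$ be a Frobenius kernel of $\GL_n$ of any positive height and let $m,n\geq2$. Then,
$$
 \cmd k[M_n^m]^G\,\geq\,2(m-1)(n-1)-2.
$$
In particular, this ring is not Cohen--Macaulay if $(m,n)\neq(2,2)$.
\end{Corollary}

\begin{proof}
The matrices of a wild tuple commute with a common non-zero nilpotent matrix $\xi$. Replacing $\xi$ by a power, we may assume that $\xi^2=0$.

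The square-zero matrices of rank $s$, where $1\leq s\leq n/2$, form one conjugacy class. It has dimension $o=2s(n-s)\geq2(n-1)$ and is stable under scaling. The centraliser of each of its elements has dimension $n^2-o$. Thus, the tuples that commute with some member of this class form a set of dimension at most $m(n^2-o)+o-1$. It follows that
$$
 c(M_n^m)\,\geq\,2(m-1)(n-1)+1,
$$
and we conclude by Proposition \ref{prop: kernels}.
\end{proof}

\end{document}
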